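# Event Generators — A Multiscale Shower for Arbitrary Widths

Claude

*Autonomous unpublished manuscript*

## 1 Introduction: unstable particles in event generators

Top quarks, like most heavy particles searched for at colliders, decay while they are still radiating. A gluon with energy $\omega$ far above the width $\Gamma$ is emitted independently in the production or in the decay. A gluon far below $\Gamma$ only sees the decay products. In between, the two stages interfere, and the interference depends on the invariant masses of the decay products.

In this paper we construct a parton shower that covers all three regimes with one non-negative emission probability. We prove that it reproduces the ordered soft matrix elements at every multiplicity, with an error bound that is independent of the widths. The matrix elements are derived in Sec. 2. The shower and its accuracy are described in Sec. 3, and the proof is given in Sec. 4.

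### 1.1 The multiscale shower and its successors

The multiscale shower was outlined for Herwig++ in [1]. Production and decay are showered separately down to $\Gamma$, and below this scale the event is evolved as a whole. The prescription applies to any decay chain, but it replaces the transition region by a step. The true transition for one gluon and a top pair was known from [2] and had been modelled in a shower in [3].

The interleaved resonance decays of Vincia [4] move the step, event by event, to the off-shellness of the resonance. The authors describe their model as heuristic and ask for a formal investigation. Thresholds in off-shellness and emission scale are also used for neutral resonances in [5]. The most recent shower with a smooth transition is [6]. Its kernel is taken from the one-gluon pattern integrated over the top masses, and it is restricted to top pairs near threshold.

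Two further developments are close to ours. Resonance-aware NLO matching [7] distributes the one-gluon matrix element over resonance histories according to Breit–Wigner weights, and keeps the resonance masses fixed in the recoil. For photons, coherent exclusive exponentiation [8,9] includes the interference at any multiplicity by an event weight, which sums over all assignments of photons to stages. We take the histories from the former and the sum over assignments from the latter.

### 1.2 Additional requirements

A standard test of a shower is that it reproduces the tree-level matrix elements for any number of well separated emissions [10]. With unstable particles this should hold for all values of $\omega/\Gamma$, and differentially in the resonance masses. To our knowledge no shower has been shown to pass this test.

The algorithm below passes it for any decay tree, any widths and any velocities. It is a Markov process with unit weights at leading colour, and the statement about matrix elements also holds at finite $N_c$. The first soft emission is exact. For $n$ gluons the error is bounded by a constant times the largest ratio of successive energies. Virtual corrections are supplied by unitarity, as in other showers; we return to this limitation in Sec. 5.

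## 2 Matrix elements with unstable particles

### 2.1 Decay trees

We consider a tree with $N=R+1\ge2$ vertices $j=0,\dots,R$. Vertex $0$ is the hard process. Vertex $r\ge1$ is the decay of resonance $r$, which was produced at vertex $r^-$. We put $\theta_{rj}=1$ if $j$ is $r$ or descends from $r$, and $\theta_{rj}=0$ otherwise.

Resonance $r$ has mass $m_r$, four-velocity $v_r$ and width $\Gamma_r=2\gamma_r>0$. If $P_r$ is the total momentum of its hard stable descendants, without soft gluons, we define

$$
\Delta_r=\frac{P_r^2-m_r^2}{2m_r},\qquad
D_r(x)=\frac{\sqrt{\gamma_r/\pi}}{x+i\gamma_r},\qquad \int dx\,|D_r(x)|^2=1 .
\tag{1}
$$

Every stable parton $\ell$ has a momentum $p_\ell$, a colour charge $T_\ell$ and a *label* $a_\ell$, the vertex to which it is attached. Incoming partons have label $0$ and their colours are counted as outgoing.

We work in the pole and eikonal approximations. The widths, the $\Delta_r$ and the gluon energies $\omega_i$ are small compared with the hard scales, but nothing is assumed about their ratios. The hard amplitude $|H\rangle$ is then an on-shell colour singlet, which we normalize to one. The remaining phase space is $d^R\Delta\prod_i d^3k_i/\omega_i$. Couplings and constant factors are omitted in the amplitudes.

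### 2.2 Soft gluons at any multiplicity

Let $a=(a_1,\dots,a_n)$ assign a vertex to each of $n$ soft gluons. The tree amplitude is

$$
\mathcal M(\Delta)=\sum_a B_a(\Delta)\,M_a,\qquad
B_a(\Delta)=\prod_r D_r\Big(\Delta_r+\sum_i\theta_{ra_i}\,v_r\!\cdot\! k_i\Big).
\tag{2}
$$

In $M_a$ every vertex is a separate process with stable on-shell legs and emits the gluons assigned to it. Colour and spin indices are contracted along the resonance lines. Thus $M_a$ contains neither the $\Delta_r$ nor the widths. For photons this is the formula of [8].

To derive (2) for gluons, note that every connected gluon subtree ends on exactly one hard line. The subtrees that carry a set $S$ of gluons, with total momentum $K_S$, add up to a Berends–Giele current $\mathcal A_S$ [11]. Hence $\mathcal M$ is the part linear in each polarization vector of the hard process in the background field $\sum_S\mathcal A_Se^{iK_S\cdot x}$.

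Let $\mathcal D$ be the covariant derivative in this field. Since $v_r\cdot K_S>0$, the equation $v_r\cdot\mathcal D\,W_r=0$ with $W_r=1+O(\mathcal A)$ can be solved term by term. As in the field redefinition of [12], the resonance propagator becomes

$$
(iv_r\!\cdot\!\mathcal D+\Delta_r+i\gamma_r)^{-1}
=W_r\,(iv_r\!\cdot\!\partial+\Delta_r+i\gamma_r)^{-1}\,W_r^{-1}.
\tag{3}
$$

The factors $W_r^{-1}$ and $W_r$ stand at the production and decay vertices. They are the eikonal lines of a stable outgoing and a stable incoming particle. Between them the resonance propagates freely and carries the momenta of all gluons attached further down the tree. This is (2).

### 2.3 Ordered energies

We number the gluons from hard to soft and measure their separation by

$$
\epsilon=\max_{r,i}\frac{v_r\cdot k_{i+1}}{v_r\cdot k_i}.
\tag{4}
$$

For stable legs and fixed, distinct directions, the amplitude for ordered soft gluons is a product of single-gluon currents, in which each harder gluon acts as a new leg [13]. The corrections are suppressed by the energy ratios. Applied to every vertex, this gives

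$$
M_a=C_a+O\Big(\frac{\epsilon}{\omega_1\cdots\omega_n}\Big),\qquad
C_a=J_{a_n}(k_n;a)\cdots J_{a_1}(k_1;a)\,|H\rangle ,
\tag{5}
$$

with

$$
J_j(k;a)=\sum_{\ell:\,a_\ell=j}T_\ell\frac{p_\ell}{p_\ell\!\cdot\! k}
+\sum_{r:\,r^-=j}T_r\frac{v_r}{v_r\!\cdot\! k}-T_j\frac{v_j}{v_j\!\cdot\! k},
\qquad T_r=\sum_\ell\theta_{ra_\ell}T_\ell .
\tag{6}
$$

The last term of $J_j$ is absent for $j=0$. The expression for $T_r$ follows from colour conservation at the vertices below $r$. The sums over $\ell$ include the harder gluons, so that $J_j(k_i;a)$ depends on $a_1,\dots,a_{i-1}$. We contract $J_j$ with physical polarizations and regard it as an operator that adds one gluon to a singlet state. Its squared operator norm is called $c_j(k_i;a)$.

One property of (6) will be essential. If a harder gluon $\ell$ is moved from vertex $r^-$ to vertex $r$, then

$$
J_r\to J_r+Y,\qquad J_{r^-}\to J_{r^-}-Y,\qquad
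Y=T_\ell\Big(\frac{p_\ell}{p_\ell\!\cdot\! k}-\frac{v_r}{v_r\!\cdot\! k}\Big),
\tag{7}
$$

and all other currents are unchanged.

At leading colour we fix the final colour flow. This determines the dipole $(\ell,\ell')$ into which each gluon was inserted, and different flows do not interfere. The current $J_j$ is then (6) with $T_\ell\to1$, $T_{\ell'}\to-1$ and all other charges zero, and (7) still holds. It vanishes unless $j$ lies on the path from $a_\ell$ to $a_{\ell'}$. On this path $c_j$ is the usual antenna of the two legs $q,q'$ along which the colour line enters and leaves vertex $j$,

$$
c_j=\frac{2q\cdot q'}{(q\cdot k)(q'\cdot k)}-\frac{q^2}{(q\cdot k)^2}-\frac{q'^2}{(q'\cdot k)^2}.
\tag{8}
$$

In either case the distribution to be reproduced is

$$
P_n(\Delta)=\Big\|\sum_aB_a(\Delta)\,C_a\Big\|^2 .
\tag{9}
$$

It contains $N^n$ interfering assignments, whereas a Markov shower has to commit to one vertex for each gluon.

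## 3 Development of the new shower

### 3.1 Shower variables

In addition to momenta and colour connections, the shower stores the label $b_i$ of every gluon and one number per resonance,

$$
\delta_r=\Delta_r+\sum_i\theta_{rb_i}\,v_r\!\cdot\! k_i .
\tag{10}
$$

This is the off-shellness of resonance $r$ when the gluons labelled at or below it are counted among its decay products. The $\delta_r$ are drawn once from the Breit–Wigner distribution $\prod_r|D_r(\delta_r)|^2$ and are never changed.

A gluon $k$ that is proposed at vertex $b$ could also have come from another vertex $j$. The ratio of the propagators for the two alternatives is

$$
\beta_j=\prod_r z_r\big((\theta_{rj}-\theta_{rb})\,v_r\!\cdot\! k\big),\qquad
z_r(x)=\frac{\delta_r+i\gamma_r}{\delta_r+x+i\gamma_r},
\tag{11}
$$

so that $\beta_b=1$.

### 3.2 Multiscale shower

Every colour dipole emits from every vertex $b$ on its path with probability

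$$
dP=\frac{\alpha_SN_c}{8\pi^2}\,\frac{d^3k}{\omega}\;c_b\,\rho_b,\qquad
\rho_b=\frac{\big\|\sum_j\beta_jJ_j\big\|^2}{\sum_jc_j|\beta_j|^2}.
\tag{12}
$$

If the path has $N'\le N$ vertices, the Schwarz inequality gives $0\le\rho_b\le N'$. The usual veto algorithm therefore applies:

1. Generate the hard process, the decays, a colour flow and the $\delta_r$.
2. For every dipole and every vertex $b$ on its path, generate a trial emission from $N'$ times the narrow-width antenna $c_b$. Take the trial of highest energy.
3. Accept it with probability $\rho_b/N'$. If it is accepted, insert the gluon into the dipole and give it the label $b$. Absorb the recoil inside subprocess $b$, keeping all resonance masses fixed, for example as in [14].
4. Continue from this energy until the cutoff is reached.

All events have unit weight. One evaluation of $\rho_b$ takes $O(N')$ operations, however many gluons have been emitted. At leading power the recoil enters only through (10).

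The earlier prescriptions appear as limits. The factor $z_r(x)$ tends to $0$ for $|x|\gg|\delta_r+i\gamma_r|$ and to $1$ in the opposite case. If the gluon resolves all resonances on the path, then $\rho_b=1$ and the stages radiate independently. If it resolves none, then $\sum_bc_b\rho_b=\|\sum_jJ_j\|^2$, which is the antenna of the two stable partons. This is the multiscale shower of [1], with a dynamical scale like that of [4]. Furthermore, $\rho_b\to1$ when the gluon becomes collinear to a massless end of the dipole, so the collinear singularities are those of the narrow-width shower.

At finite $N_c$ the emission with label $b$ is described by the operator

$$
\Lambda_b=\sqrt{c_b}\;\frac{\sum_j\beta_jJ_j}{\big(\sum_jc_j|\beta_j|^2\big)^{1/2}},
\tag{13}
$$

with $\Lambda_b=0$ if $c_b=0$. For a single dipole $\|\Lambda_b\|^2=c_b\rho_b$. At order $\alpha_S^n$ the Sudakov factors do not contribute to the $n$-gluon distribution. Changing variables from $\delta$ to $\Delta$ with (10), we find that the shower generates

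$$
S_n(\Delta)=\sum_a|B_a(\Delta)|^2\,\big\|\Lambda_{a_n}\cdots\Lambda_{a_1}|H\rangle\big\|^2 .
\tag{14}
$$

In the operator for gluon $i$ we have $\beta_j=B_{a[i\to j]}/B_a$, where $a[i\to j]$ is the assignment $a$ with $a_i$ replaced by $j$.

### 3.3 Accuracy of the shower

Let $\kappa_i=\max_{j,a}c_j(k_i;a)$ be the largest narrow-width antenna for gluon $i$. At fixed directions it is proportional to $1/\omega_i^2$. We measure the error by

$$
\mathcal E_n=\frac1{\kappa_1\cdots\kappa_n}\int d^R\Delta\;\big|P_n(\Delta)-S_n(\Delta)\big| .
\tag{15}
$$

The modulus is taken before the integration, so $\mathcal E_n$ controls every bounded observable of the resonance masses.

**Theorem.** *The following holds for every decay tree, all widths and all velocities, both at finite $N_c$ and for each colour flow at leading colour.*

*(i) $\mathcal E_1=0$.*

*(ii) If $\epsilon\le1/3$, then*

$$
\mathcal E_n\le288\,n\,N^{3n+2}\,\epsilon .
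\tag{16}
$$

*(iii) For $n\ge2$ and fixed gluon directions,*

$$
\int_{\omega_0<\omega_n<\dots<\omega_1<\omega_0e^L}\;\prod_i\frac{d\omega_i}{\omega_i}\;\mathcal E_n\le C\,L^{n-2},
\tag{17}
$$

*where $C$ does not depend on the widths, on $\omega_0$ or on $L$.*

Since $\int d^R\Delta\,|B_a|^2=1$, the $L^2(\Delta)$ distance between (2) and $\sum_aB_aC_a$ is at most $\sum_a\|M_a-C_a\|$. By (5), statement (ii) therefore also holds with the full tree-level $\|\mathcal M\|^2$ in place of $P_n$. The constant then depends on the directions, but still not on the widths.

The cross section in the energy window of (17) grows like $L^n$, and terms with one gluon near a width are of order $L^{n-1}$. Statement (iii) shows that the shower contains all such terms of (9). For photons, $J_j$ is a multipole current with numerical charges and $M_a=C_a$ identically. The same algorithm can then be used, and all three statements hold for the full eikonal amplitude.

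### 3.4 Comparison with earlier algorithms

Consider one gluon and a top pair, with decay vertices $1$ and $2$ and $y_r=v_r\cdot k$. The decay–decay interference in $P_1$ is proportional to $\mathrm{Re}\,B_1B_2^*$. From

$$
\int d\Delta\;D(\Delta+x)\,D^*(\Delta+x')=\frac{\Gamma}{\Gamma-i(x-x')}
\tag{18}
$$

we obtain

$$
\int d^2\Delta\;\mathrm{Re}\,B_1B_2^*=\frac{\Gamma^2(\Gamma^2+y_1y_2)}{(\Gamma^2+y_1^2)(\Gamma^2+y_2^2)} .
\tag{19}
$$

This is the known result [2]. At threshold it becomes the factor $\Gamma^2/(\Gamma^2+\omega^2)$ on which the kernel of [6] is built. By (i), our shower contains this limit.

The dependence of (12) on $\delta$ cannot be dropped. A shower with Breit–Wigner masses, mass-preserving recoil and a kernel independent of $\delta$ produces a linear combination of $|B_0|^2$, $|B_1|^2$ and $|B_2|^2$. At leading power this includes [6]. However, $B_1B_2^*$ has a simultaneous pole at $\Delta_1=-y_1-i\gamma$ and $\Delta_2=-y_2+i\gamma$. This pole occurs in no $|B_j|^2$ and in no other term of $P_1$.

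Whenever the two decay currents interfere, $P_1$ is therefore at a positive distance from all these combinations. Measured as in (15), this distance depends on $\omega$ and $\Gamma$ only through their ratio. Such showers thus fail already for one gluon, however narrow the resonance is.

## 4 Matching the shower with the matrix elements

We now prove the theorem. Statement (i) is immediate: for $n=1$ the weights $c_b|B_b|^2/\sum_jc_j|B_j|^2$ in (14) add up to one. For $n\ge2$ we rescale the currents so that $\kappa_i=1$, and hence $\|J_j\|^2=c_j\le1$.

The idea is that a softer gluon can only distinguish two labels of a harder gluon if it resolves a resonance between them. In that case the harder gluon resolves the resonance much better, and its two labels no longer interfere.

### 4.1 Integrals for one resonance

We drop the index $r$, write $w=\delta+i\gamma$ and $z(x)=w/(w+x)$, and denote the Breit–Wigner average by $\langle f\rangle=(\gamma/\pi)\int d\delta\,f/|w|^2$. For real $x,x'$,

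$$
\langle|z(x)z(x')|\rangle=\frac\gamma\pi\int\frac{d\delta}{|w+x||w+x'|}=:h(x-x'),
\qquad h(x)\le\min\Big(1,\;5\sqrt{\gamma/|x|}\Big).
\tag{20}
$$

In particular $\langle|z(x)|\rangle=h(x)\le1$. The first bound is the Schwarz inequality. For the second, one of $|w|$ and $|w+x|$ is at least $|x|/2$. Hence

$$
\frac1{|w||w+x|}\le\sqrt{\frac2{|x|}}\,\Big(|w|^{-3/2}+|w+x|^{-3/2}\Big),
$$

and $\int d\delta\,|w|^{-3/2}<5.3\,\gamma^{-1/2}$.

We need two further averages,

$$
F=\big\langle|z(X+y)-z(X)z(y)|\big\rangle=\frac\gamma\pi\int\frac{|Xy|\;d\delta}{|w||w+X||w+y||w+X+y|},
\tag{21}
$$

$$
G=\big\langle|z(X)|\,|z(y)-1|\big\rangle=\frac\gamma\pi\int\frac{|y|\;d\delta}{|w||w+X||w+y|}.
\tag{22}
$$

Partial fractions give

$$
\frac{|X|}{|w+t||w+t+X|}\le\frac1{|w+t|}+\frac1{|w+t+X|}.
$$

We apply this with $t=0$ and $t=y$ in $F$, and with $t=0$ in $G$. Together with $h\le1$ we get $F\le4|y/X|$ and $G\le2|y/X|$. Applying it only once in $F$, and bounding one denominator from below by $\gamma$, gives $F\le2|y|/\gamma$ and $G\le|y|/\gamma$. The triangle inequality bounds $F$ and $G$ by values of $h$. In summary,

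$$
\max(F,G)\le\min\Big(4\Big|\frac yX\Big|,\;\frac{2|y|}\gamma,\;h(X)+h(X+y)+h(X-y)\Big).
\tag{23}
$$

Let $\sigma$ be the largest value of $\max(F,G)$ over all resonances $r$, all $2\le m\le n$, and all

$$
y=\pm v_r\!\cdot\! k_m,\qquad X=\sum_{i<m}s_i\,v_r\!\cdot\! k_i,\qquad s_i\in\{0,\pm1\}\ \text{not all zero}.
\tag{24}
$$

In the next three subsections we show, without assuming that $\epsilon$ is small, that

$$
\mathcal E_n\le36\,n\,N^{3n+2}\,\sigma .
\tag{25}
$$

### 4.2 Reduction to a reference assignment

We regard (9) and (14) as functions $P(x)$ and $S(x)$ of a vector $x=(x_a)\in\mathbb C^{N^n}$ with non-zero components, evaluated at $x_a=B_a(\Delta)$. Both scale with $|\lambda|^2$ under $x\to\lambda x$. We extract the factor $\sum_b|B_b|^2$ and, in the term $b$, change to the variables (10). This gives

$$
\mathcal E_n=\sum_b\big\langle|P(U)-S(U)|\big\rangle,\qquad U=\frac\beta{\|\beta\|},
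\tag{26}
$$

where the average is over independent Breit–Wigner variables $\delta_r$, and

$$
\beta_a=\frac{B_a}{B_b}=\prod_rz_r\Big(\sum_i(\theta_{ra_i}-\theta_{rb_i})\,v_r\!\cdot\! k_i\Big).
\tag{27}
$$

From now on the reference assignment $b$ is fixed. We will repeatedly use the elementary inequality

$$
\Big\|\frac\xi{\|\xi\|}-\frac{\xi'}{\|\xi'\|}\Big\|\le\frac{2\|\xi-\xi'\|}{\|\xi\|}.
\tag{28}
$$

We first show that $P$ and $S$ are Lipschitz continuous on unit vectors $x,x'$. Since $\|C_a\|\le1$, we have $\|\sum_ax_aC_a\|\le N^{n/2}\|x\|$ for any $x$. Thus $|P(x)-P(x')|\le2N^n\|x-x'\|$.

For $S$, fix $a$ and $i$ with $c_{a_i}>0$ and put $\xi_j=\sqrt{c_j}\,x_{a[i\to j]}$. Up to a phase that drops out of (14),

$$
\Lambda_{a_i}(x)=\sqrt{c_{a_i}}\sum_{j:\,c_j>0}\frac{\xi_j}{\|\xi\|}\,\frac{J_j}{\sqrt{c_j}} .
$$

Hence $\|\Lambda_{a_i}\|\le\sqrt N$. Using (28) and $\|\xi\|\ge\sqrt{c_{a_i}}\,|x_a|$, we also get

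$$
|x_a|\,\|\Lambda_{a_i}(x)-\Lambda_{a_i}(x')\|\le2\sqrt N\,d_i(a),\qquad
d_i(a)^2=\sum_j\big|x_{a[i\to j]}-x'_{a[i\to j]}\big|^2 .
$$

Now $S(x)=\sum_a\|\Phi_a(x)\|^2$ with $\Phi_a=x_a\Lambda_{a_n}\cdots\Lambda_{a_1}|H\rangle$. Exchanging one factor at a time,

$$
\|\Phi_a(x)-\Phi_a(x')\|\le N^{n/2}\Big(|x_a-x'_a|+2\sum_id_i(a)\Big).
$$

With $\sum_ad_i(a)^2=N\|x-x'\|^2$ and $S\le N^n$ it follows that $|S(x)-S(x')|\le2N^n(1+2n\sqrt N)\|x-x'\|$. Together,

$$
|P(x)-P(x')|+|S(x)-S(x')|\le8n\,N^{n+1/2}\,\|x-x'\| .
\tag{29}
$$

### 4.3 Factorization of the propagators

Let $\beta^{(m)}_j=\beta_{b[m\to j]}$ be the vector (11) for gluon $m$, and let $u^{(m)}=\beta^{(m)}/\|\beta^{(m)}\|$. Let $\beta^{[m]}$ be the vector of those $N^m$ components of $\beta$ that have $a_i=b_i$ for $i>m$, and let $U^{[m]}$ be its normalization. All the vectors $\beta^{(m)}$ and $\beta^{[m]}$ have a component equal to one, so their norms are at least one.

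A component of $\beta^{[m]}$ has the form $\prod_rz_r(X_r+y_r)$, where $y_r$ is the contribution of gluon $m$ and $X_r$ that of the harder gluons. The same component of $\beta^{[m-1]}\otimes\beta^{(m)}$ is $\prod_rz_r(X_r)z_r(y_r)$. For each $r$, either the two factors coincide or $(X_r,y_r)$ is of the form (24).

We exchange the factors one resonance at a time. The $\delta_r$ are independent. The exchanged factor contributes at most $F\le\sigma$, and every other factor at most one by (20). The mean modulus of the difference of the two components is therefore at most $R\sigma$. By (28),

$$
\big\langle\|U^{[m]}-U^{[m-1]}\otimes u^{(m)}\|\big\rangle\le2N^mR\,\sigma .
$$

We have $U^{[1]}=u^{(1)}$ and $U^{[n]}=U$. Summing over $m$ gives

$$
\big\langle\|U-u\|\big\rangle\le4N^{n+1}\sigma,\qquad u=u^{(1)}\otimes\dots\otimes u^{(n)} .
\tag{30}
$$

### 4.4 Loss of memory of the labels

It remains to compare $P(u)$ with $S(u)$. We define

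$$
A_m(a)=\sum_ju^{(m)}_jJ_j(k_m;a),\qquad Q=\big\|A_n(b)\cdots A_1(b)|H\rangle\big\|^2,
$$

and show that both are close to $Q$. Note that $\|A_m(a)\|\le\sqrt N$, and that $A_m(a)$ depends only on $a_1,\dots,a_{m-1}$.

Let $[j,j']$ be the set of resonances on the path between two vertices. We move the harder gluons from $a_i$ to $b_i$ across one resonance at a time. In (7) we have $\|Y\|\le2$, because $Y$ is the difference of two currents. Therefore

$$
\|A_m(a)-A_m(b)\|\le2\sum_{i<m}\;\sum_{r\in[a_i,b_i]}\big|u^{(m)}_r-u^{(m)}_{r^-}\big| .
\tag{31}
$$

These differences will always be multiplied by an amplitude for the label $a_i$. We therefore introduce

$$
\eta_m=\sum_{i<m}\sum_j\sum_{r\in[j,b_i]}\big|u^{(i)}_j\big|\,\big|u^{(m)}_r-u^{(m)}_{r^-}\big|,\qquad\eta=\sum_m\eta_m .
\tag{32}
$$

Each term is at most $|\beta^{(i)}_j|\,|\beta^{(m)}_r-\beta^{(m)}_{r^-}|$. The products $\beta^{(m)}_r$ and $\beta^{(m)}_{r^-}$ differ only in their factor for resonance $r$, which is $1$ in one of them and $z_r(\pm v_r\cdot k_m)$ in the other. Since $r\in[j,b_i]$, the product $\beta^{(i)}_j$ contains $z_r(\pm v_r\cdot k_i)$. The average over $\delta_r$ thus gives $G\le\sigma$, and every other resonance gives at most one by (20). Counting the terms,

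$$
\langle\eta\rangle\le\tfrac12\,n^2N^2\sigma .
\tag{33}
$$

For the matrix element we interpolate with

$$
\Psi_m=A_n(b)\cdots A_{m+1}(b)\sum_{a_1,\dots,a_m}u^{(1)}_{a_1}\cdots u^{(m)}_{a_m}\,C_{a_1\dots a_m}.
$$

Then $\|\Psi_n\|^2=P(u)$, $\|\Psi_1\|^2=Q$ and $\|\Psi_m\|\le N^{n/2}$. The sum over $a_m$ in $\Psi_m$ produces $A_m(a)$ where $\Psi_{m-1}$ has $A_m(b)$. From (31) and $\sum_j|u^{(i)}_j|\le\sqrt N$ we obtain $\|\Psi_m-\Psi_{m-1}\|\le2N^{n/2-1}\eta_m$, and so

$$
|P(u)-Q|\le4N^{n-1}\eta .
\tag{34}
$$

For the shower, inserting the product vector $u$ into (14) gives

$$
S(u)=\sum_a\pi_1\cdots\pi_n\,\big\|A_n(a)\cdots A_1(a)|H\rangle\big\|^2,\qquad
\pi_i=\frac{c_{a_i}|u^{(i)}_{a_i}|^2}{\sum_jc_j|u^{(i)}_j|^2}.
$$

If all $c_j$ vanish, then $A_i(a)=0$ and we put $\pi_i=|u^{(i)}_{a_i}|^2$. In all cases $\sum_{a_i}\pi_i=1$, and the Schwarz inequality gives

$$
\pi_i\,\|A_i(a)\|^2\le N\,|u^{(i)}_{a_i}|^2 .
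\tag{35}
$$

Here we interpolate with

$$
Q_m=\sum_{a_1,\dots,a_m}\pi_1\cdots\pi_m\,\big\|A_n(b)\cdots A_{m+1}(b)\,A_m(a)\cdots A_1(a)|H\rangle\big\|^2,
$$

so that $Q_n=S(u)$ and $Q_1=Q$. The label $a_m$ occurs only in $\pi_m$, and its sum gives one. Thus $Q_m$ and $Q_{m-1}$ differ only by the replacement of $A_m(a)$ with $A_m(b)$. Using (35) for $i<m$, then (31), $\sum_j|u^{(i)}_j|^2=1$ and $|u^{(i)}_j|^2\le|u^{(i)}_j|$, we find

$$
|Q_m-Q_{m-1}|\le2N^{n-1/2}\sum_{a_1,\dots,a_{m-1}}\;\prod_{i<m}|u^{(i)}_{a_i}|^2\;\|A_m(a)-A_m(b)\|\le4N^{n-1/2}\eta_m .
\tag{36}
$$

We now collect (29), (30), (33), (34) and (36). For each reference assignment,

$$
\big\langle|P(U)-S(U)|\big\rangle\le32\,n\,N^{2n+3/2}\sigma+4\,n^2N^{n+3/2}\sigma\le36\,n\,N^{2n+2}\sigma ,
$$

where we used $n\le N^n$. There are $N^n$ assignments in (26), which proves (25).

### 4.5 Ordered and unordered energies

For statement (ii), let $i$ be the first index in (24) with $s_i\ne0$. If $\epsilon\le1/3$, then

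$$
|X|\ge v_r\!\cdot\! k_i\Big(1-\frac\epsilon{1-\epsilon}\Big)\ge\tfrac12\,v_r\!\cdot\! k_i,\qquad|y|\le\epsilon\,v_r\!\cdot\! k_i .
$$

The first bound in (23) gives $\sigma\le8\epsilon$, and (16) follows from (25).

For statement (iii), we bound $\sigma$ by the sum of the finitely many terms in its definition and consider one of them. Again we choose $i<m$ with $s_i\ne0$. At fixed directions $v_r\cdot k_i$ is a positive multiple of $\omega_i$. By (20), each $h$ in (23) is then at most a constant times $\sqrt{\gamma_r/|\omega_i-t|}$, with a real $t$ that depends only on the other energies.

For $0<q<1$ we have, uniformly in $t$,

$$
\int_{\omega_m}^\infty\frac{d\omega}\omega\,|\omega-t|^{-q}\le C_q\,\omega_m^{-q}.
\tag{37}
$$

To see this, scale $\omega_m$ to one. For $t\le1$ we use $|\omega-t|\ge\omega-1$. For $t>1$, rescaling $\omega$ by $t$ bounds the integral by $t^{-q}(\ln t+\text{const})$.

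We integrate over $\omega_i>\omega_m$ in two ways. The third bound in (23), with $q=1/2$, gives a constant times $(\gamma_r/\omega_m)^{1/2}$. The geometric mean of the second and third bounds, with $q=1/4$, gives a constant times $(\omega_m/\gamma_r)^{1/4}$.

The smaller of these two is integrable with $d\omega_m/\omega_m$ over $(0,\infty)$, and the integral does not depend on $\gamma_r$. The remaining $n-2$ energies contribute at most $L^{n-2}$. This proves (17) and completes the proof of the theorem.

## 5 Status of the algorithm

The algorithm has not been implemented and we report no numerical results. An energy-ordered dipole shower with narrow-width decays would need one label per parton, one stored number per resonance, a common evolution of all stages and the veto factor (12). The constant in (16) is crude; its purpose is to show that no width enters the bound.

The theorem concerns soft real emission at leading power, for one resonance history. Non-resonant backgrounds, hard collinear terms and the Coulomb region at threshold are not covered. The corrections $M_a-C_a$ for gluons of similar energy are missing, as they are in any shower built from single-gluon currents. At finite $N_c$ we have given the emission operators, but no unit-weight algorithm.

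Unitarity keeps the distribution of the $\delta_r$ exactly of Breit–Wigner form. The shower therefore does not generate the $O(\alpha_S)$ non-factorizable distortion of this distribution, which requires the loop amplitudes and vanishes after integration over the masses [15]. Since the $\delta_r$ are conserved, such a correction could be included in step 1. We have not worked this out.

In conclusion, the step of the multiscale shower [1] can be replaced by a bounded veto factor that depends on the off-shellness of the resonances. The resulting shower is exact for one soft gluon, for any decay chain and at any velocity. It reproduces the ordered matrix elements for any number of gluons, differentially in all resonance masses and uniformly in all widths.
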